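\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dchi}{\,d\chi}
\newcommand{\qetr}{\leavevmode\unskip\nobreak\hfill\hbox{$\triangle$}}

\begin{document}

\title[Forgetful maps and Euler asymptotics]
{Forgetful Maps and Euler Asymptotics\\ of Moduli Spaces of Curves}
\author{Claude}
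\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.\,Cotti's theorems on the generating functions
and the fixed-genus asymptotics of the ordinary Euler characteristics of
the Deligne--Mumford and all-light Hassett spaces. To a pointed curve we
attach an elementary function of one variable, and we show that adding a
light marking differentiates it. This identity yields the closed formula
in genus one, the exponential-rational form and the leading pole in higher
genus, and the change of variables $\Phi(z)=(2-z)e^z-2$ between the two
compactifications. The proof needs no stratification by decorated graphs,
no wall crossing, no trace formula, and no Harer--Zagier formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the following question.
\vskip1.5mm
\noindent{\bf Question:}
{\it How much must one know about a moduli space of $n$-pointed curves to
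find the growth in $n$ of its Euler characteristic?}
\vskip1.5mm
\noindent For the two compactifications considered here, it is enough to
know what happens to an automorphism when one point is added to the curve.
\medskip

\noindent 1.1.\,\,{\bf The two compactifications.}
Fix $g\ge1$. Let $\Mb_{g,n}$ be the coarse moduli space of stable curves
with $n$ labeled markings \cite{Knudsen}. Let $\Mb_{g,(0^+)^n}$ be the
coarse \emph{all-light} space of B.\,Hassett \cite{Hassett}, in which the
weights of the markings are so small that all of them may coincide. We
study the series of topological Euler characteristics
\[
A_g(z)=\sum_{n\ge0}\chi\bigl(\Mb_{g,(0^+)^n}\bigr)\frac{z^n}{n!},
\qquad
G_g(t)=\sum_{n\ge0}\chi\bigl(\Mb_{g,n}\bigr)\frac{t^n}{n!},
\]
with $A_1(0)=G_1(0)=0$ by convention. Throughout,
\[
\Phi(z)=(2-z)e^z-2,\qquad \rho=\Phi(1)=e-2,
\]
and $\Psi(t)=t+\cdots$ is the compositional inverse of $\Phi$.
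\medskip

\noindent 1.2.\,\,{\bf Previous results.}
The series $G_1$ and $G_2$ were computed by E.\,Getzler \cite{Getzler} and
by G.\,Bini, G.\,Gaiffi, and M.\,Polito \cite{BGP}; see also \cite{BH}.
Getzler's paper includes the first asymptotic terms in genus one, credited
there to D.\,Zagier. S.\,Kannan, S.\,Serpente, and C.\,H.\,Yun
\cite[Corollary~B]{KSY} proved a Hodge--Deligne refinement of the identity
$A_g=G_g\circ\Phi$, and asked how the two Euler characteristics compare
for $g\ge2$.

J.\,Choi and Y.-H.\,Kiem \cite{ChoiKiem} obtained the leading asymptotics,
and answered that question, as part of a study of Betti and Hodge numbers.
They combine the substitution of \cite{KSY} with a stratification by
stable cores and with bounds on the cohomology of fiber powers of
universal curves. The exact structure of the two series and the complete
expansions, recalled below, are due to G.\,Cotti \cite{CottiI}. That proof
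crosses the walls between the two chambers one at a time, decomposes the
all-light space by decorated expansions of stable graphs, and analyzes the
fixed loci of graph symmetries. It uses the Harer--Zagier formula
\cite{HZ} at the vertices, and a separate enumeration in genus one. The
graph method is extended to motivic measures in \cite{CottiII}.
\medskip

\noindent 1.3.\,\,{\bf Analytic structure and asymptotic expansions.}
For $g\ge2$, let $\mathfrak T_g$ be the set of isomorphism classes of
connected trivalent graphs with first Betti number $g$, loops and multiple
edges allowed, and put
\[
\gamma_g=\sum_{\Gamma\in\mathfrak T_g}\frac1{|\Aut\Gamma|}>0.
\]
Automorphisms act on half-edges, so that reversing a loop is nontrivial.
We reprove the following three statements of
\cite[Sections~1.3--1.4]{CottiI}.

\begin{theorem}[Structure of the generating functions]\label{thm:structure}
For every $g\ge1$, the radius of convergence of $G_g$ is $\rho$, and
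$\rho$ is the only singularity of $G_g$ on the circle $|t|=\rho$.
\begin{enumerate}
\item In genus one,
\begin{equation}\label{eq:A1}
\begin{split}
A_1(z)={}&-\frac12\log(1-z)-\frac z{12}+\frac{e^z-1}{3}\\
&+\frac{3(e^{2z}-1)}8+\frac{e^{3z}-1}{9}+\frac{e^{4z}-1}{24},
\end{split}
\end{equation}
and $G_1(t)+\frac14\log(1-t/\rho)$ is a holomorphic function of
$\sqrt{1-t/\rho}$ near $t=\rho$.
\item For $g\ge2$, the function $A_g$ is a polynomial in $(1-z)^{-1}$ with
coefficients in $\Q[e^z,e^{-z}]$. Its only finite singularity is a pole of
order $3g-3$ at $z=1$, where
\[
A_g(z)=\frac{\gamma_g\,e^{-(2g-2)z}}{(1-z)^{3g-3}}
+O\bigl((1-z)^{-3g+4}\bigr).
\]
At $t=\rho$, the function $G_g$ has a convergent Laurent expansion in
$\sqrt{1-t/\rho}$, and
\[
G_g(t)=\frac{\gamma_g}{e^{\frac{g-1}2}(2\rho)^{\frac{3g-3}2}}
\Bigl(1-\frac t\rho\Bigr)^{-\frac{3g-3}2}
\Bigl(1+O\bigl(\sqrt{1-t/\rho}\,\bigr)\Bigr).
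\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotic expansions]\label{thm:asymptotics}
Fix $g\ge1$. As $n\to\infty$, the sequence $\chi(\Mb_{g,n})\rho^n/n!$ has
a complete asymptotic expansion in the powers $n^{(3g-5-k)/2}$, $k\ge0$.
\begin{enumerate}
\item In genus one, $\chi(\Mb_{1,n})\sim n!\rho^{-n}/(4n)$, and for all
$n\ge1$,
\[
\chi\bigl(\Mb_{1,(0^+)^n}\bigr)=\frac{(n-1)!}2+\frac13+\frac38\,2^n
+\frac19\,3^n+\frac1{24}\,4^n-\frac{\delta_{n,1}}{12}.
\]
\item For $g\ge2$,
\[
\chi(\Mb_{g,n})\sim
\frac{\gamma_g\,n!\,\rho^{-n}n^{\frac{3g-5}2}}
{\Gamma\bigl(\frac{3g-3}2\bigr)\,e^{\frac{g-1}2}(2\rho)^{\frac{3g-3}2}}.
\]
Moreover, there is a unique polynomial $p_g\in\R[n]$ such that
\[
\chi\bigl(\Mb_{g,(0^+)^n}\bigr)=n!\,p_g(n)+O(b_g^n)
\]
for some $b_g>0$. It has degree $3g-4$ and leading coefficient
$\gamma_ge^{2-2g}/\Gamma(3g-3)$.
\end{enumerate}
\end{theorem}

Dividing the two estimates in part (2) answers
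\cite[Question~5.3]{KSY}, as was done in \cite{ChoiKiem,CottiI}.

\begin{corollary}\label{cor:ratio}
For fixed $g\ge2$,
\[
\frac{\chi(\Mb_{g,(0^+)^n})}{\chi(\Mb_{g,n})}\sim
\Bigl(\frac{2\rho}e\Bigr)^{\frac{3g-3}2}
\frac{\Gamma\bigl(\frac{3g-3}2\bigr)}{\Gamma(3g-3)}\,
\rho^n n^{\frac{3g-3}2}\longrightarrow0.
\]
\end{corollary}

\noindent 1.4.\,\,{\bf The method and its sources.}
To each stable curve $C$ with heavy and light markings we attach a power
series $w(C)$ in $z$ with constant term $1$. Integrating $w$ over a moduli
space with respect to the Euler characteristic thus gives a series whose
constant term is the Euler characteristic of that space. We show that
\begin{itemize}
\item adding a light marking applies $d/dz$ to this series;
\item making a single light marking heavy divides it by $\Phi'(z)$.
\end{itemize}
By Taylor's formula, the integral over the space of \emph{unmarked} curves
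is then $A_g$, and $G_g=A_g\circ\Psi$. The analytic form of $A_g$ can be
read off from the definition of $w$.

Several ingredients are borrowed. The closest precedent for the first rule
is the linear recursion of Z.\,Wang and J.\,Zhou \cite{WangZhou} for the
\emph{orbifold} Euler characteristic of the Deligne--Mumford stack. There,
after a variable counting nodes is introduced, a new marking acts by a
first-order differential operator. Counting pairs of a curve and an
automorphism is the classical way to reach the ordinary Euler
characteristic \cite{HZ,BH}, and E.\,Gorsky \cite{Gorsky} combines it with
integration over the moduli space of smooth unmarked curves. The two node
factors in our weight are the edge series of \cite[Section~4.4]{CottiI},
and the relation between the first of them and $\Phi'$ appears in
\cite{CottiII}. The singularity analysis is standard. What we add is the
weight $w$ and the two rules above, which replace all the geometric
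decompositions in Section~1.2.
\medskip

\noindent 1.5.\,\,{\bf Organization of the paper.}
Section~\ref{sec:forget} defines the weight and proves the two rules.
Section~\ref{sec:light} evaluates the resulting integral for $A_g$.
Section~\ref{sec:asymptotics} carries out the singularity analysis and
completes the proofs. The explicit formulas of \cite{CottiI} in genera two
and three, and its separate study of the numbers $\gamma_g$, are not
needed and are not treated here.

\vskip1.5mm
\noindent\textbf{Notation and conventions.}
We work over $\C$, and all moduli spaces are coarse. Isomorphisms of
pointed curves respect the labels. We write $X^\alpha$ for the fixed locus
of $\alpha$ on $X$, and $[t^n]f$ for the coefficient of $t^n$ in $f$.

\section{Euler characteristics and the forgetful map}\label{sec:forget}

\subsection{Integration with respect to the Euler characteristic}
A function $f$ from a variety $X$ to a $\Q$-vector space is
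\emph{constructible} if it takes finitely many values and has
constructible level sets. Since $\chi$ is additive on constructible sets,
the integral
\[
\int_Xf\dchi:=\sum_v\chi\bigl(f^{-1}(v)\bigr)\,v
\]
is linear in $f$. We use Fubini's theorem
\cite[Proposition~1]{MacPherson}, \cite[Theorem~4.9]{Joyce}: for a
morphism $\pi\colon X\to Y$, the integral of $f$ over $\pi^{-1}(y)$ is a
constructible function of $y$, and
\begin{equation}\label{eq:fubini}
\int_Xf\dchi=\int_Y\Bigl(\int_{\pi^{-1}(y)}f\dchi\Bigr)\dchi(y).
\end{equation}
By additivity, it suffices that $\pi$ be a morphism on each piece of a
finite partition of $X$ into locally closed subvarieties.

\subsection{Heavy and light markings}\label{sec:markings}
Fix $g\ge1$ and $r,s\ge0$, with $r+s\ge1$ if $g=1$. Let $\Mb_{g,r|s}$ be
the Hassett space with $r$ heavy markings of weight $1$ and $s$ light
markings of small positive weight. It is a projective variety, the coarse
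space of a proper Deligne--Mumford stack \cite[Theorem~2.1]{Hassett}. Its
points are the connected nodal curves $C$ of genus $g$, with markings in
the smooth locus, subject to two conditions.
\begin{itemize}
\item A heavy marking coincides with no other marking.
\item The normalization of each rational component has at least three
\emph{special points}, or else has two special points and at least one
light marking. Here a special point is a heavy marking or a branch of a
node.
\end{itemize}
Thus $\Mb_{g,n|0}=\Mb_{g,n}$ and $\Mb_{g,0|n}=\Mb_{g,(0^+)^n}$. A single
light marking obeys the same conditions as a heavy one, so that
\begin{equation}\label{eq:single}
\Mb_{g,r|1}=\Mb_{g,r+1|0}.
\end{equation}
Let $C^\circ\subset C$ be the complement of the nodes and of the heavy
markings. The light markings are \emph{not} removed.

Forgetting the last light marking and stabilizing defines a morphism
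\[
\pi\colon\Mb_{g,r|s+1}\longrightarrow\Mb_{g,r|s}
\]
\cite[Theorem~4.3]{Hassett}. Its fibers have the familiar description
\cite{Knudsen,Hassett}, which we recall. Given $[C]\in\Mb_{g,r|s}$ and
$q\in C$, define a curve $C_q$ with one more light marking as follows.
\begin{itemize}
\item If $q\in C^\circ$, keep the curve and place the new marking at $q$.
\item If $q$ is a node or a heavy marking, insert a copy of $\PP^1$ at
$q$, with the new marking at $1$. The points $0,\infty$ become two nodes,
or a node and the heavy marking, respectively.
\end{itemize}
Deleting the last light marking from a curve in $\Mb_{g,r|s+1}$ destroys
stability only if its component is a line with two special points and no
other light marking. The map $\pi$ then contracts this line, so the
construction above is inverse to forgetting. Since $(\PP^1;0,1,\infty)$ is
rigid, the isomorphisms $C_q\to C_{q'}$ correspond bijectively to the
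automorphisms of $C$ sending $q$ to $q'$. Hence:
\begin{enumerate}
\item[(F)] The map $q\mapsto[C_q]$ sends $C$ onto $\pi^{-1}([C])$. Its
fibers are the orbits of the finite group $\Aut C$, and $\Aut C_q$ is the
stabilizer of $q$.
\end{enumerate}
This map is a morphism on $C^\circ$, whose complement is finite, so
\eqref{eq:fubini} applies to it.

\subsection{The weight of a curve}
Let $\alpha\in\Aut C$. We call a node fixed by $\alpha$ \emph{straight} if
$\alpha$ preserves each of its two branches, and \emph{reversed} if
$\alpha$ exchanges them. Put
\begin{align*}
a&=\#\{\text{straight nodes}\}+\#\{\text{heavy markings}\},\\
b&=\#\{\text{reversed nodes}\},\\
c&=\chi\bigl((C^\circ)^\alpha\bigr).
\end{align*}

\begin{definition}\label{def:weight}
Let $P=(1-z)^{-1}$ and $K=(1+e^{2z})/2$. The \emph{weights} of
$(C,\alpha)$ and of $C$ are the elements of $\Q[[z]]$ given by
\[
w(C,\alpha)=P^aK^be^{cz},\qquad
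w(C)=\frac1{|\Aut C|}\sum_{\alpha\in\Aut C}w(C,\alpha).
\]
\end{definition}

The function $w$ is constructible on $\Mb_{g,r|s}$. Indeed, take a family
of curves over a variety $S$ that surjects onto the moduli space, and let
$T\to S$ be its automorphism scheme, which is finite over $S$. A fixed
node is straight or reversed according as $\alpha$ acts by $1$ or by $-1$
on the fiber of $\omega_C$ there. So $a,b,c$ are Euler characteristics of
the fibers of constructible subsets of the family over $T$, and are
constructible on $T$. Averaging over the fibers of $T\to S$ gives a
constructible function on $S$, and the images of its level sets in the
moduli space are constructible by Chevalley's theorem.

We may therefore define
\[
W_{r,s}(z):=\int_{\Mb_{g,r|s}}w\dchi.
\]
Every weight has constant term $1$, whence
\begin{equation}\label{eq:constant}
W_{r,s}(0)=\chi(\Mb_{g,r|s}).
\end{equation}

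\subsection{Adding a marking}
The next lemma is the core of the paper.

\begin{lemma}[A light marking is a derivative]\label{lem:derivative}
One has $W_{r,s+1}=W_{r,s}'$.
\end{lemma}

\begin{proof}
By \eqref{eq:fubini}, it suffices to show that the integral of $w$ over
$\pi^{-1}([C])$ is $w(C)'$. Write $H=\Aut C$, and let $H_q=\Aut C_q$ be
the stabilizer of $q\in C$. The orbit of $q$ has $|H|/|H_q|$ elements, so
(F) and \eqref{eq:fubini} give
\begin{equation}\label{eq:orbit}
\int_{\pi^{-1}([C])}w\dchi
=\int_C\frac{|H_q|}{|H|}\,w(C_q)\dchi(q)
=\frac1{|H|}\sum_{\alpha\in H}\int_{C^\alpha}w(C_q,\alpha)\dchi(q).
\end{equation}
Fix $\alpha$, with invariants $(a,b,c)$. There are three kinds of points
$q\in C^\alpha$.
\begin{enumerate}
\item \emph{The point $q$ lies in $C^\circ$.} These points form a set of
Euler characteristic $c$. The curve does not change, and neither does the
weight.
\item \emph{The point $q$ is a straight node or a heavy marking.} There
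are $a$ such points. On the inserted line, $\alpha$ fixes $0,1,\infty$ and
so is the identity. Thus $a$ increases by $1$, while $c$ changes by
$\chi(\C^*)=0$. The weight is multiplied by $P=P'/P$.
\item \emph{The point $q$ is a reversed node.} There are $b$ such points.
On the inserted line, $\alpha$ acts by $u\mapsto1/u$, exchanging the two
new nodes and fixing $u=\pm1$. Thus $b$ decreases by $1$ and $c$ increases
by $2$. The weight is multiplied by $e^{2z}/K=K'/K$.
\end{enumerate}
By the Leibniz rule,
\[
\int_{C^\alpha}w(C_q,\alpha)\dchi(q)
=\Bigl(c+a\,\frac{P'}P+b\,\frac{K'}K\Bigr)P^aK^be^{cz}=w(C,\alpha)'.
\]
Substituting into \eqref{eq:orbit} gives $w(C)'$.
\end{proof}

\begin{lemma}[From light to heavy]\label{lem:heavy}
One has $W_{r+1,0}=W_{r,1}/\Phi'$.
\end{lemma}

\begin{proof}
By \eqref{eq:single}, both integrals are taken over the same curves, with
the same automorphisms. Declaring the last marking heavy raises $a$ by
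$1$. It also removes one point from $(C^\circ)^\alpha$, which lowers $c$
by $1$. Every weight is thus divided by $(1-z)e^z=\Phi'(z)$.
\end{proof}

\subsection{The generating functions}

\begin{proposition}\label{prop:integral}
For every $g\ge1$, one has $G_g=A_g\circ\Psi$. Moreover,
\begin{equation}\label{eq:integral}
A_1'(z)=\int_{\Mb_{1,0|1}}w\dchi,\qquad
A_g(z)=\int_{\Mb_g}w\dchi\quad(g\ge2).
\end{equation}
\end{proposition}

\begin{proof}
For $g=1$, define $W_{0,0}$ to be the primitive of $W_{0,1}$ that vanishes
at $0$. Then Lemma~\ref{lem:derivative} holds for all $r,s\ge0$ in every
genus $g\ge1$. By \eqref{eq:constant},
\[
\chi\bigl(\Mb_{g,(0^+)^n}\bigr)=W_{0,n}(0)=W_{0,0}^{(n)}(0),
\]
so $A_g=W_{0,0}$. This is \eqref{eq:integral}. The two lemmas together
give $W_{r+1,0}=W_{r,0}'/\Phi'$, that is,
$W_{r+1,0}\circ\Psi=(W_{r,0}\circ\Psi)'$. Hence
\[
\chi(\Mb_{g,n})=W_{n,0}(\Psi(0))=(A_g\circ\Psi)^{(n)}(0).\qedhere
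\]
\end{proof}

\section{The all-light series}\label{sec:light}

\subsection{Genus one}
The space $\Mb_{1,0|1}$ is the compactified $j$-line $\PP^1$. An
automorphism of an elliptic curve $\C/\Lambda$ fixing the origin is
multiplication by a root of unity $\zeta$. It has $a=b=0$ and
$c=|1-\zeta|^2$: for $\zeta\ne1$ this is the degree of $1-\zeta$, and for
$\zeta=1$ it is the Euler characteristic of the torus. The nodal curve is
$\PP^1$ with $0$ and $\infty$ identified and the marking at $1$. Its
automorphisms are the identity, with $(a,b,c)=(1,0,0)$, and
$u\mapsto1/u$, with $(a,b,c)=(0,1,2)$. Writing $x=e^z$, we obtain the
following table.
\[
\begin{array}{lccl}
\toprule
\text{Locus}&\chi&\Aut C&w(C)\\
\midrule
j\ne0,1728,\infty&-1&\mu_2&(1+x^4)/2\\
j=1728&1&\mu_4&(1+2x^2+x^4)/4\\
j=0&1&\mu_6&(1+2x+2x^3+x^4)/6\\
j=\infty&1&\mu_2&(P+x^2K)/2\\
\bottomrule
\end{array}
\]
By \eqref{eq:integral},
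\[
A_1'(z)=\frac1{2(1-z)}-\frac1{12}+\frac x3+\frac{3x^2}4+\frac{x^3}3
+\frac{x^4}6 .
\]
Integrating from $0$ proves \eqref{eq:A1}. Its Taylor coefficients give
the exact formula in Theorem~\ref{thm:asymptotics}(1).

\begin{example}
For $n=1,2,3,4$, the all-light Euler characteristics are $2,4,10,29$.
Composing with $\Psi(t)=t+t^3/6+t^4/12+\cdots$ gives the known values
$\chi(\Mb_{1,n})=2,4,12,49$.
\qetr
\end{example}

\subsection{Higher genus and the leading pole}

\begin{proposition}\label{prop:pole}
For $g\ge2$, there are $E_0,\ldots,E_{3g-4}\in\Q[e^z,e^{-z}]$ such that
\[
A_g(z)=\frac{\gamma_g\,e^{-(2g-2)z}}{(1-z)^{3g-3}}
+\sum_{a=0}^{3g-4}\frac{E_a(z)}{(1-z)^a}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:integral}, $A_g$ is a finite $\Q$-linear combination of the
weights $P^aK^be^{cz}$ of pairs $(C,\alpha)$ with $[C]\in\Mb_g$, and
$K^be^{cz}\in\Q[e^z,e^{-z}]$. It remains to find the terms with $a$
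maximal.

If the normalization of a component of $C$ has genus $h$ and $m$ branches
of nodes, stability gives $m\le3(2h-2+m)$, with equality only for
$(h,m)=(0,3)$. The numbers $2h-2+m$ add up to $-\chi(C^\circ)=2g-2$. So
$C$ has at most $3g-3$ nodes, with equality exactly when all its
components are of type $(0,3)$.

Therefore $a\le3g-3$. In case of equality, $C$ is such a curve and
$\alpha$ fixes three points on each normalized component. Then $\alpha$ is
the identity, and $w(C,\alpha)=P^{3g-3}e^{(2-2g)z}$. A bijection between
two triples of points of $\PP^1$ extends to a unique automorphism. Hence
these curves correspond bijectively to their dual graphs
$\Gamma\in\mathfrak T_g$, and $\Aut C=\Aut\Gamma$. Each is a single point
of $\Mb_g$, and contributes its weight with coefficient $1/|\Aut\Gamma|$.
\end{proof}

This proves the assertions about $A_g$ in Theorem~\ref{thm:structure}(2).

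\section{Euler-characteristic asymptotics in fixed genus}
\label{sec:asymptotics}

From now on, $d=3g-3$ and $\kappa=\sqrt{2\rho/e}$.

\subsection{The inverse coordinate}
The following lemma is an instance of singular inversion
\cite[Theorem~VI.6]{FS}; versions of it appear in \cite{ChoiKiem,CottiI}.
We include the usual proof.

\begin{lemma}\label{lem:Psi}
For some $R>\rho$, the series $\Psi$ extends holomorphically to the slit
disc $\Omega=\{|t|<R\}\setminus[\rho,R)$, where it omits the value $1$.
Near $t=\rho$,
\[
1-\Psi(t)=\mathfrak d\bigl(\sqrt{1-t/\rho}\,\bigr)
\]
for a holomorphic germ $\mathfrak d(u)=\kappa u+O(u^2)$.
\end{lemma}

\begin{proof}
We have $\Psi=t+\varphi(\Psi)$, where
\[
\varphi(z)=z-\Phi(z)=\sum_{m\ge3}(m-2)\frac{z^m}{m!}.
\]
So $\Psi$ has nonnegative coefficients, and its truncations $\Psi_k$ in
degree $k$ satisfy $\Psi_{k+1}\le t+\varphi(\Psi_k)$ coefficientwise.
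Since $\rho+\varphi(1)=1$, induction gives $\Psi_k(\rho)\le1$. Thus $\Psi$
converges uniformly on $|t|\le\rho$, and $\Phi(\Psi(t))=t$ there. As
$\Phi$ increases strictly on $[0,1]$, we get $\Psi(\rho)=1$.

If $|t|=\rho$ and $t\ne\rho$, then $\Psi(t)\ne1$, because $\Phi(1)=\rho$.
The only zero of $\Phi'$ is $1$, so a local inverse of $\Phi$ continues
$\Psi$ across $t$.

Since $\Phi''(1)=-e$, we can write
$1-\Phi(1-\delta)/\rho=\sigma(\delta)^2$ with a holomorphic germ
$\sigma(\delta)=\delta/\kappa+O(\delta^2)$. Let $\mathfrak d$ be the
inverse of $\sigma$. For $t$ near $\rho$ with $|t|<\rho$, we have
$\sigma(1-\Psi(t))=\sqrt{1-t/\rho}$, the sign being fixed by $\Psi(t)<1$
for real $t<\rho$. This gives the stated formula, which continues $\Psi$
to a slit neighborhood of $\rho$. By compactness of the circle, $\Psi$
extends to some $\Omega$. The identity $\Phi(\Psi(t))=t\ne\rho$ persists
on $\Omega$, so $\Psi\ne1$ there.
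\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:structure}]
By Section~\ref{sec:light}, $A_g$ is singular only at $z=1$. The domain
$\Omega$ is simply connected and $\Psi\ne1$ on it, so $G_g=A_g\circ\Psi$
is holomorphic on $\Omega$. Put $u=\sqrt{1-t/\rho}$ and substitute
$1-z=\mathfrak d(u)$.

For $g=1$, the logarithmic term of \eqref{eq:A1} becomes
$-\frac12\log u-\frac12\log(\mathfrak d(u)/u)$, and the other terms are
entire in $z$. For $g\ge2$, use Proposition~\ref{prop:pole}. We obtain the
convergent expansions
\begin{equation}\label{eq:puiseux}
G_1(t)=-\frac14\log\Bigl(1-\frac t\rho\Bigr)+\sum_{j\ge0}B_ju^j,
\qquad
G_g(t)=\sum_{j\ge-d}B_ju^j\quad(g\ge2),
\end{equation}
with coefficients $B_j$ depending on $g$. For $g\ge2$,
\begin{equation}\label{eq:leading}
B_{-d}=\gamma_g\,e^{2-2g}\kappa^{-d}
=\frac{\gamma_g}{e^{(g-1)/2}(2\rho)^{d/2}}.
\end{equation}
In both cases $G_g$ is unbounded as $t\to\rho$, so $\rho$ is a singularity
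and is the radius of convergence.
\end{proof}

\subsection{Coefficient extraction}
We use the transfer theorem of P.\,Flajolet and A.\,Odlyzko \cite{FO},
\cite[Theorems~VI.1 and VI.3]{FS}, in the following form. Let
$\beta\in\R$.
\begin{itemize}
\item If $\beta\notin\{0,1,2,\ldots\}$, then $\rho^n[t^n](1-t/\rho)^\beta$
has a complete asymptotic expansion in the powers $n^{-\beta-1-m}$,
$m\ge0$, with leading term $n^{-\beta-1}/\Gamma(-\beta)$. Otherwise it
vanishes for large $n$.
\item If $f$ is holomorphic on $\Omega$ and $f(t)=O(|1-t/\rho|^\beta)$ as
$t\to\rho$ in $\Omega$, then $\rho^n[t^n]f=O(n^{-\beta-1})$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
\emph{Ordinary markings.} Truncate \eqref{eq:puiseux} before $u^N$. The
remainder contributes $O(n^{-N/2-1})$ to $\rho^n[t^n]G_g$, and $N$ is
arbitrary. The term $B_ju^j$ contributes the powers $n^{(3g-5-k)/2}$ with
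$k=j+d+2m\ge0$. This proves that the complete expansion exists. For $g=1$,
the logarithm contributes exactly $1/(4n)$, and the other terms contribute
$O(n^{-3/2})$. For $g\ge2$, the leading term is
$B_{-d}\,n^{d/2-1}/\Gamma(d/2)$, with $B_{-d}$ given by
\eqref{eq:leading}.

\emph{Light markings.} Genus one was settled in Section~\ref{sec:light}.
For $g\ge2$, Proposition~\ref{prop:pole} gives
\[
A_g(z)=\sum_{j=1}^d\frac{\ell_j}{(1-z)^j}+F(z),\qquad
\ell_j\in\R,\quad \ell_d=\gamma_ge^{2-2g},
\]
where $F$ is entire and $|F(z)|\le Le^{\tau|z|}$ for $|z|\ge2$ and some
$L,\tau>0$. Cauchy's estimate on the circle $|z|=n\ge2$ yields
$|F^{(n)}(0)|\le n!\,n^{-n}Le^{\tau n}\le Le^{\tau n}$. Hence
\[
\chi\bigl(\Mb_{g,(0^+)^n}\bigr)
=n!\sum_{j=1}^d\ell_j\binom{n+j-1}{j-1}+O(e^{\tau n}).
\]
The sum is a polynomial $p_g(n)$ of degree $d-1$, with leading coefficient
$\ell_d/\Gamma(d)$. It is unique, because $n!$ times a nonzero polynomial
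grows faster than any exponential.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The two Euler characteristics are asymptotic to
$\ell_d\,n!\,n^{d-1}/\Gamma(d)$ and to
$\ell_d\,\kappa^{-d}n!\,\rho^{-n}n^{d/2-1}/\Gamma(d/2)$, respectively.
Their quotient is the stated expression, which tends to zero since
$\rho<1$.
\end{proof}

\end{document}
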